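# A Complete Master Theorem for Recursive Integer Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automatic complexity analysis of recursive integer programs usually relies on incomplete techniques. In this paper, we give a complete technique for programs described by linear size constraints $x\ge a_1y_1+\dots+a_jy_j+c$ with $a_i\ge1$ and $c\ge0$, together with order constraints on arguments and return values. This class contains size-change abstractions and divide-and-conquer recursions with any number of procedures, variables, and non-deterministic choices. We show that it is decidable whether the worst-case runtime is polynomial. If it is, then the runtime is $N^{\alpha+o(1)}$ for a real number $\alpha$ which can be computed to any precision. In contrast, it is undecidable whether $\alpha\le1$.

## 1 Introduction

There are many techniques that infer runtime bounds for recursive programs, e.g., [5, 6, 14]. They may fail, or return a bound far above the actual runtime. For programs with loops only, several abstractions admit *complete* analyses which determine the degree of the runtime [3, 8, 17]. For branching recursion, the master theorem and its extension in [1] treat a single recurrence in one variable. The goal of this paper is a complete analysis for systems of recursive procedures with several variables and non-determinism.

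Our starting point is the work of Lommen and Giesl [14] on integer transition systems with function calls. Their ranking functions yield polynomial or exponential bounds. If a transition has several recursive calls, the bound is exponential in a polynomial that bounds the recursion depth.

**Example 1.** In the following procedures, all variables range over $\mathbb N$ and start with values of at most $N$.

- $\mathsf{mul}(x)$ makes three recursive calls with arguments $y^1,y^2,y^3$ such that $x\ge2y^i+1$. Its runtime is $\Theta(N^{\log_23})$.
- $\mathsf{box}(x_1,x_2,x_3)$ makes three recursive calls with argument triples $y^1,y^2,y^3$ such that $x_i\ge y^i_i+y^j_i+1$ for all $i\ne j$. Its runtime is $N^{\alpha+o(1)}$ with $\alpha=\log27/\log(27/4)=1.7259\ldots$ (see App. A.8).
- If $x\ge1$, then $\mathsf{scan}(x,n)$ calls $\mathsf{scan}(\lfloor x/2\rfloor,n)$ once for each $i=n,\lfloor n/2\rfloor,\dots,1$. Its runtime is $N^{\Theta(\log\log N)}$, which is only just super-polynomial.

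For $\mathsf{mul}$ and $\mathsf{box}$, the bound from [14] is exponential. We present one algorithm for all programs of this kind. It decides whether the runtime is polynomial and, if so, computes the optimal exponent to any precision (Thm. 4).

The proof replaces an arbitrary evaluation tree by a uniform one which is described by a word. It then shows that such words can be stretched and shrunk, with an error that can be bounded effectively.

*Structure:* Sect. 2 defines our programs and states the main results. Sect. 3 passes from trees to words, and Sect. 4 uses these words to compute the exponent. Sect. 5 discusses limitations and related work. The proofs are in App. A.

## 2 Recursive Integer Programs with Size Constraints

### 2.1 Syntax and Semantics

We adapt the evaluation trees of [14] to transitions given by constraints. A *state* assigns natural numbers to finitely many *size variables* and integers to finitely many *order variables*.

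**Definition 2 (Program).** A program has finitely many locations, including an initial location $\ell_0$ and some return locations without outgoing transitions. It has finitely many transitions $(\ell,\varphi,(\ell_1,\dots,\ell_s),\psi,\ell')$ with $s\ge0$. The guard $\varphi$ refers to the current state and to $s$ argument states. The update $\psi$ may also refer to $s$ returned states and to the next state. Both are conjunctions of the following atoms.

- *Size atoms* have the form $x\ge a_1y_1+\dots+a_jy_j+c$ with $j\ge0$, $a_i\in\mathbb Q_{\ge1}$, and $c\in\mathbb N$. Here, $x$ is a size variable of the current state. The $y_i$ are size variables of argument states or of the next state.
- *Order atoms* have the form $u\ge v+c$ with $c\in\mathbb N$, or $u\ge c$ or $u\le c$ with $c\in\mathbb Z$. Here, $u$ and $v$ are order variables of any of the states.

For example, halving gives $x\ge2y$, and splitting a list at a pivot gives $x\ge y_1+y_2+1$. Order atoms can say that a returned index lies between two arguments. Disjunctions and nested calls are expressed by several transitions.

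**Definition 3 (Evaluation and Runtime Complexity).** Evaluation trees are built from a root $(\ell_0,\sigma_0)$ by two kinds of steps.

(a) At a leaf $(\ell,\sigma)$ with $\sigma\neq\bot$, choose a transition from $\ell$ and argument states $\sigma_i$ satisfying $\varphi$. Add *call edges* to new nodes $(\ell_i,\sigma_i)$ and a *transition edge* to a new node $(\ell',\bot)$.

(b) Suppose that from each of these nodes $(\ell_i,\sigma_i)$, a path of transition edges leads to a return location with a state other than $\bot$. These are the returned states. Then $\bot$ may be replaced by a next state satisfying $\psi$.

The *runtime complexity* $\mathrm{rc}(N)\in\mathbb N\cup\{\infty\}$ is the supremum of the number of transition edges, over all evaluation trees where the values of $\sigma_0$ lie in $[-N,N]$.

### 2.2 Main Results

Logarithms have base 2, and $\log^+x=\log\max(1,x)$.

**Theorem 4 (Master Theorem).** For every program, the limit
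$$\alpha=\lim_{N\to\infty}\frac{\log^+\mathrm{rc}(N)}{\log N}\in[0,\infty]$$
exists. It is decidable whether $\alpha<\infty$, i.e., whether $\mathrm{rc}$ is bounded by a polynomial. In that case, from the program and a rational $\varepsilon>0$ one can compute a rational number within $\varepsilon$ of $\alpha$.

So if a concrete program is abstracted to such constraints, we obtain the best exponent that the constraints imply. Approximation cannot be replaced by exact comparison.

**Theorem 5 (Exact Comparison).** It is undecidable whether $\alpha\le1$, and whether $\mathrm{rc}(N)\in\mathcal O(N)$.

### 2.3 Size Systems

We compute, bottom-up, how large the input must be for a given shape of evaluation tree.

**Definition 6 (Size System).** A size system has finitely many *sorts*, some of which are *start sorts*. It has a set $R$ of $k$ *registers*, including a register $*$, and finitely many *rules* $s_1\times\dots\times s_r\to s$ with $r\ge0$. The rules generate sorted trees.

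For every register $a\ne*$, a rule has a finite set of *forms* $\theta_*+\sum_{i,\,b\neq *}\theta_{ib}\,y^i_b$, including the form $0$. All coefficients are rationals in $\{0\}\cup[1,\infty)$. The value $\mathrm{val}(t)_a$ of a tree is the maximum of the forms of its root rule, where $y^i$ is the value of the $i$-th child. We set $\mathrm{val}(t)_*=1$ and $\mathrm{weight}(t)=\max_a\mathrm{val}(t)_a$.

Some leaf rules are *marked*, and $\mathrm{cost}(t)$ is the number of marked leaves. The sort of a tree must determine whether its cost is positive. Finally,
$$T(N)=\sup\{\mathrm{cost}(t)\mid t\text{ has a start sort and }\mathrm{weight}(t)\le N\}.$$

**Lemma 7 (From Programs to Size Systems).** For every program, one can compute a size system and a constant $C$ with $\mathrm{rc}(N)\le T(CN)$ and $T(N)\le\mathrm{rc}(CN)$ for all $N\ge1$.

From now on, we fix a size system.

## 3 From Trees to Words

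### 3.1 Uniform Trees

**Definition 8 (Patterns and Masks).** A *pattern* $P$ is a tree where $m\ge1$ leaves are *slots* of one common sort. Its *branching* is $\beta(P)=\log m$. The product $PQ$ substitutes $Q$ into every slot of $P$.

Let $F_P(y)$ be the value of the root if every slot has the value $y\in\mathbb R_{\ge0}^R$. Here, constants $\theta_*$ are read as $\theta_*y_*$, and $F_P(y)_*=y_*$. The *entries* of $P$ are $P(a,b)=F_P(\mathbf 1_b)_a$, where $\mathbf 1_b$ is a unit vector. The *support* of $P$ consists of its root sort, its slot sort, and the pairs with $P(a,b)>0$.

A *mask* is a set $Z\subseteq R\times R$. We define
$$W_Z(P)=\log^+\max_{(a,b)\in Z}P(a,b),\qquad\|P\|_Z=\beta(P)+W_Z(P).$$

Every component of $F_P$ is a maximum of non-negative linear forms, and $F_{PQ}=F_P\circ F_Q$. Hence,
$$\max_cP(a,c)Q(c,b)\ \le\ PQ(a,b)\ \le\ \sum_cP(a,c)Q(c,b).\tag{1}$$
So the supports form a finite semigroup, with a zero for products whose sorts do not match.

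**Lemma 9 (Reduced Patterns).** One can compute a finite set of *basic* trees and a constant $C$ with the following properties.

(a) For every tree $t$, some basic tree of the same sort has a value of at most $\mathrm{val}(t)$.

(b) Every pattern with $m$ slots can be replaced by a *reduced* pattern with the same sorts, $m$ slots, and at most $Cm$ nodes. The root value does not increase, even if different slots get different values.

(c) If all slots are children of nodes on one path, then the reduced pattern is a *caterpillar*. This means that, for the path to some slot, every subtree hanging off this path is a slot or a basic tree.

A *$B$-letter* is a pattern with at least two slots that is a caterpillar, or is reduced and has at most $B$ slots. A *$B$-word* is a non-empty product of $B$-letters.

The next lemma replaces many different subtrees by copies of a single one. Powers of vectors are taken componentwise.

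**Lemma 10 (Uniformization).** For rational $0<\eta\le1$, one can compute $B\ge2$ such that the following holds. Every tree $t$ with $\mathrm{cost}(t)\ge B$ has a subtree $t'$ of positive cost, and there is a $B$-letter $P$ from the sort of $t$ to the sort of $t'$, with
$$\beta(P)\le\log\frac{\mathrm{cost}(t)}{\mathrm{cost}(t')}\le(1+\eta)\beta(P),\qquad F_P\big(\mathrm{val}(t')^{1+\eta}\big)\le2^\eta\,\mathrm{val}(t)^{1+\eta}.$$

Apply this lemma repeatedly until the cost drops below $B$, and replace the last subtree by a basic tree $\bar t$. We obtain a $B$-word $u$ with $q\le\beta(u)$ letters. For the mask $Z=R\times\{b\mid\mathrm{val}(\bar t)_b>0\}$, we get
$$\beta(u)\le\log\mathrm{cost}(t)\le(1+\eta)\beta(u)+\log B,\qquad W_Z(u)\le(1+\eta)\log\mathrm{weight}(t)+\eta q.\tag{2}$$
Conversely, for any pattern $P$ with the sorts of $u$, filling all slots with $\bar t$ gives
$$\log\mathrm{cost}(P[\bar t])\ge\beta(P),\qquad\log\mathrm{weight}(P[\bar t])\le W_Z(P)+C.\tag{3}$$

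### 3.2 Caterpillars

Caterpillars correspond to loops, and there are infinitely many of them. However, they are described by boundedly many parameters: the logarithms of the iteration counts of nested loops.

**Lemma 11 (Parameters for Caterpillars).** One can compute $C$ such that for every caterpillar $P$ with at least two slots and every mask $Z$, there exist

- a number $h\le C$ and a point $x^\circ\in\mathbb R^h_{\ge0}$,
- patterns $P_x$ for $x\in\mathbb R^h_{\ge0}$, with the same support as $P$, and
- for each $(a,b)\in Z$ in this support, a maximum $g_{ab}$ of finitely many linear forms over $\mathbb N$,

such that for all $x$,
$$\Big|\beta(P_x)-\sum_i x_i\Big|\le C,\qquad\log P_x(a,b)\le g_{ab}(x)+C,$$
$$\Big|\beta(P)-\sum_i x_i^\circ\Big|\le C\log(\|P\|_Z+2),\qquad\log P(a,b)\ge g_{ab}(x^\circ)-C.$$

The mask is essential. In $\mathsf{scan}$, the value required of $i$ is exponential in the number of loop iterations. But $i$ is reset in every call, so this requirement does not accumulate along the recursion.

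## 4 Computing the Exponent

### 4.1 Scaling

A pattern $u'$ is a *$(\lambda,E)$-copy* of $u$ on $Z$ if it has the same sorts, its support is contained in that of $u$, and
$$|\beta(u')-\lambda\beta(u)|\le E,\qquad\log u'(a,b)\le\lambda\log u(a,b)+E$$
for all $(a,b)\in Z$ in the support of $u'$.

**Theorem 12 (Scaling).** Given $B$ and $\varepsilon>0$, one can compute $C$ with the following property. For every mask $Z$ and every real $\lambda>0$, every $B$-word $u$ has a $(\lambda,\ \varepsilon\lambda\|u\|_Z+C(1+\lambda))$-copy on $Z$.

Large $\lambda$ turns one evaluation into an infinite family, which gives lower bounds on $\alpha$. Small $\lambda$ shows that large evaluations are reflected in small ones, which gives upper bounds.

### 4.2 Deciding Polynomial Runtime

Approximation alone cannot distinguish a huge exponent from an infinite one. So we also need a gap.

We call $(u,Z)$ *free* if $\beta(u')/(W_Z(u')+1)$ is unbounded over the patterns $u'$ that have the sorts of $u$ and whose support is contained in that of $u$. For a $B$-word $u$, let $\mathrm{len}(u)$ count $1$ for each letter with at most $B$ slots and $\beta(P)$ for each other letter $P$.

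**Theorem 13 (Gap).** One can compute a constant $D\ge1$, independent of $B$, such that for every $B$-word $u$ and mask $Z$, either $(u,Z)$ is free or $\mathrm{len}(u)\le D\,(W_Z(u)+1)$.

Free pairs yield super-polynomial runtime. Otherwise, the gap bounds $\alpha$ by a computable constant. Together with scaling, this gives Thm. 4 (see App. A.7).

## 5 Conclusion and Related Work

We showed that polynomial runtime is decidable, and the optimal exponent is computable, for recursive programs with linear size constraints and order constraints.

The result has limitations. The term $o(1)$ hides logarithmic factors. Return values can only occur in order atoms. We do not bound the complexity of the algorithm, and we have not implemented it. Finally, the restriction $c\ge0$ matters: with arbitrary difference constraints, already termination is undecidable [2].

### 5.1 Related Work

The approaches of [5, 6, 14] handle more general programs. Those of [5, 6] can also infer bounds such as $N^r$ for non-integral $r$. None of them guarantees an optimal exponent.

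The size-change abstraction is due to Lee, Jones, and Ben-Amram [13]. Ben-Amram and Vainer [4] decide bounded termination for monotonicity constraints. For recursive programs, their method bounds the stack height.

The closest result is by Colcombet, Daviaud, and Zuleger [8]. They show that the longest run of a terminating size-change system has length $\Theta(N^\alpha)$ for a computable rational $\alpha$. Thm. 4 allows branching recursion, sums of sizes, and division by constants. These lead to irrational exponents and to the undecidability in Thm. 5. Complete analyses also exist for bounded loop programs [3] and vector addition systems [17].

We use Simon's factorization forests [15], as do [3, 7, 8]. The idea of replacing an idempotent product by a convex combination of its blocks comes from the approximation of tropical matrix products by Colcombet and Daviaud [7]. Thm. 12 adapts it to masks and to an infinite alphabet of patterns. The monomials behind Lemma 11 are in the spirit of [3, 8]. Thm. 5 is a direct reduction from a theorem of Daviaud, Guillon, and Merlet [9].

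Gallot, Lhote, and Nguyễn [10] compute how *large* the value of a weighted tree automaton can be for a given tree size. Runtime analysis leads to the opposite question of how *small* it can be.

## A Proofs

Throughout, $C$ denotes constants that may change from line to line. They are computable from the system and from the parameters $\eta,B,\varepsilon$ of the respective statement.

Let $\gamma>1$ be the minimum of $2$ and all coefficients greater than $1$. Every number built from coefficients by sums and products is $0$, $1$, or at least $\gamma$. Below any bound, there are only finitely many such numbers.

We use **Simon's theorem** [15]. For a morphism from words to a finite semigroup $S$, every non-empty word has a factorization tree of height at most $9|S|$. Its leaves are letters. Each inner node has two children, or all its children have the same idempotent image.

For an idempotent support, write $c\to d$ if it contains $(c,d)$. Then $c\to d$ holds iff there is a path from $c$ to $d$ of any prescribed positive length. Write $c\sim d$ if $c\to d\to c$. This partitions the registers with $c\to c$ into *classes*. We assign *ranks*, smaller than the number of registers, that are constant on classes and drop along every step $c\to d$ with $c\not\sim d$.

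### A.1 Proof of Lemma 7

Erase the states from an evaluation tree, but keep its transitions and its marks $\bot$. The resulting *skeletons* that respect the control flow form a regular tree language. A skeleton comes from an evaluation iff the atoms attached to its nodes have a solution. Size atoms and order atoms can be solved independently.

*Size atoms.* Their least non-negative real solution is computed bottom-up by forms, and every integer solution dominates it. Conversely, let $d=\lceil1/(\gamma-1)\rceil$, $g(0)=0$, and $g(v)=\lfloor(d+1)v\rfloor-d$ for $v\ge1$. For $v_i\in\{0\}\cup[1,\infty)$,
$$g\Big(\sum a_iv_i+c\Big)\ge\sum a_i\,g(v_i)+c.$$
Indeed, let $A$ be the sum of the $a_i$ with $v_i\neq0$. The cases $A=0$ and $A=1$ are immediate. Otherwise $Ad\ge\gamma d\ge d+1$, which pays for the rounding. So $g$ turns the least real solution into an integer solution that is at most $d+1$ times larger.

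*Order atoms.* Let $c_0$ bound the absolute values of their constants. Take the occurrences of order variables as vertices, with an edge of weight $c$ from $v$ to $u$ for each atom $u\ge v+c$. The atoms are solvable iff no cycle has positive weight, and each simple path from a vertex with lower bound $c$ to a vertex with upper bound $c'$ has weight at most $c'-c$. This is expressible in monadic second-order logic over the skeleton, and hence regular [16].

Let $f$ be the largest weight of a simple path that starts at a root variable or a vertex with a lower bound, and ends at a root variable or a vertex with an upper bound. A solution with root values in $[-N,N]$ implies $f\le2\max(N,c_0)$. If the atoms are solvable and $f\le N$, then the criterion above gives a solution with root values in $[-N-c_0,N+c_0]$.

By [16], a non-deterministic tree automaton can guess such a path. We use one register per automaton state, holding the largest path weight accumulated by a run ending in that state. If the sorts record which states are reachable, these registers are updated by forms.

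Finally, let the sorts also record the state of a deterministic automaton for the solvable skeletons. Add a marked leaf for each transition edge, and record in the sorts whether the cost is positive. Add root rules that keep only the root's size variables and the registers of accepting states. ∎

### A.2 Proof of Lemma 9

By Dickson's lemma, value vectors are well-quasi-ordered componentwise. We compute the basic trees by saturation. Apply a rule to trees found so far, and add the result unless a tree of the same sort with a smaller or equal value has been found. The process stops, and (a) follows from monotonicity by induction on $t$.

A pattern with one slot is described by a finite set of forms for each register. Compare two such sets by requiring that each form of the first is coefficientwise below a form of the second. This is a well-quasi-order by Higman's lemma [11]. So the same saturation works, starting from bare slots and prefixing rules whose other arguments are basic trees. It yields a finite set of one-slot patterns such that every one-slot pattern dominates one of them pointwise.

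A pattern with $m$ slots consists of fewer than $m$ nodes where paths to slots separate, fewer than $2m$ one-slot patterns, and subtrees without slots. Replace the parts of the last two kinds, leaving bare slots unchanged. This gives (b) and (c). ∎

In particular, all coefficients and entries of a reduced pattern are at most $2^{Cm}$.

### A.3 Proof of Lemma 10

Let $L$ be large, $B=2^{\lceil4L/\eta\rceil}$, $w=\mathrm{cost}(t)$, and $x=\mathrm{val}(t)$. The *top* of $t$ consists of the nodes whose subtree has cost greater than $w/2^L$. It contains no leaf of $t$ and is covered by $2^L$ paths. The subtrees hanging off the top carry the whole cost.

Since $\sum_{j\ge2}j^{-2}<1$, there is a $j\ge L$ such that at least $2^j/j^2$ of these subtrees have a cost in $(w/2^{j+1},w/2^j]$. There are at most $2^{j+1}$ of them, and we keep $\lceil2^j/j^2\rceil$. If $j>4L/\eta$, we only keep those hanging off one path, losing a factor of at most $2^{\eta j/4}$.

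Let $A=2^{C2^j}$ bound the coefficients of reduced patterns with at most $2^j$ slots. Put $A'=k2^jA/(2^\eta-2^{\eta/2})$. We classify a subtree with value $y$ by its sort and by the following information for each pair $(a,b)$ with $x_a>0$:

- whether $y_b=0$;
- if not, whether $r=x_a/y_b$ satisfies $r<1$, $1\le r<A'$, or $r\ge A'$;
- if $1\le r<A'$, the number $\lfloor\log_{1+\eta/2}(1+\log r)\rfloor$.

There are at most $Cj^{k^2}$ possibilities. So for large $L$, there are $m\ge2^{(1-\eta/3)j}$ subtrees with the same classification, and $m\le 2^j$. Let their values be $y^1,\dots,y^m$, and let $t'$ be the first. Turn them into slots and reduce the resulting pattern to obtain a $B$-letter $P$. The first claim follows from $\log m\le j$ and $j+1\le(1+\eta)\log m$.

For the second claim, take a form of $P$ for a register $a\ne*$, with separate variables for the slots. It satisfies $\theta_*+\sum\theta_{ib}y^i_b\le x_a$. If $x_a=0$, the form also vanishes after replacing each $y^i$ by $y^1$, because we may include the zero pattern of $y$ in the classification. So let $x_a\ge1$ and $r_{ib}=x_a/y^i_b$. We must show
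$$\theta_*/x_a^{1+\eta}+\sum\theta_{ib}\,r_{1b}^{-(1+\eta)}\le2^\eta,$$
where the sum ranges over the terms with $\theta_{ib}y^i_b>0$. These terms have $r_{ib}\ge1$, and hence $r_{1b}\ge1$.

If $r_{1b}<A'$, the classification gives $(1+\eta/2)\log r_{1b}\ge\log r_{ib}-\eta/2$. Thus $r_{1b}^{-(1+\eta)}\le2^{\eta/2}/r_{ib}$. These terms and the constant term sum to at most $2^{\eta/2}$. The other terms sum to at most $k2^jA/A'=2^\eta-2^{\eta/2}$. ∎

### A.4 Proof of Lemma 11

**Encoding.** A *step* is a rule with one open argument, whose other arguments are slots or basic trees. There are finitely many steps. A caterpillar $P$ is a word $w$ of steps, with a final slot in the last open argument. We call the other slots *marks*.

Let steps act on two copies of $R$. One holds the value of the open argument. The other holds the common value of the slots and is never changed. Define entries $w(a,b)$ as for patterns. Then $P(a,b)$ is within a factor of $2$ of the maximum of two entries of $w$.

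For each entry $w(a,b)$ arising in this way from $Z$, take a separate copy of all registers. Annotate each position of $w$ with two sets: the registers reachable from $a$ through the prefix, and the registers that reach $b$ through the suffix. Delete the registers that are not in both sets. This does not change $w(a,b)$. Given its values at both ends, the annotation is correct iff it is locally consistent.

We obtain a word over a finite alphabet, acting on $k'$ registers, in which all entries of all factors are at most $2^W$, where $W=W_Z(P)$.

**Runs, types, and profiles.** A *run* from $a$ is a tree with root $a$ and one level for each position. A node $c$ chooses a form of the next letter for $c$. It has a child $d$ for each non-zero coefficient, and the edge is weighted with this coefficient. *Leaves* are the nodes at the last position. The weight of a leaf is the product of the weights on its path. Then $w(a,b)$ is the largest total weight of the $b$-leaves in a run from $a$.

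The *type* of a word records its sorts, its annotations at both ends, and its support before the deletion of registers. For all $a,b,b'$, it also records whether a run from $a$ can have a $b$-leaf, a $b$-leaf of weight greater than $1$, or two distinct leaves labeled $b$ and $b'$. The type of $uv$ is determined by the types of $u$ and $v$. So the types form a finite semigroup, and the type determines whether an entry is $0$, $1$, or larger.

If $w(a,a')=1$ and $b\ne a'$, let $w(a,a',b)$ be the largest total weight of $b$-leaves in a run from $a$ that also has an $a'$-leaf. Otherwise, let $w(a,a',b)=0$. The *profile* of $w$ consists of all numbers $w(a,b)$ and $w(a,a',b)$. The type determines which of them vanish, and all others are at least $1$.

A *monomial function* is a maximum of finitely many monomials with coefficient $1$, where the empty maximum is $0$. Changing its arguments by constant factors changes its value by a constant factor.

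**Claim 1.** *Up to a constant factor, the profile of $uv$ is given by monomial functions of the profiles of $u$ and $v$. These functions depend only on the types.*

For pairs, this is (1). If $uv(a,a')=1$ and $b\neq a'$, split a run at the middle position, where the path to the $a'$-leaf passes some $c'$. This shows that, up to a factor of $k'+1$, the number $uv(a,a',b)$ is the maximum of $v(c',a',b)$ and $u(a,c',c)\,v(c,b)$. The maximum ranges over all $c$ and all $c'$ with $u(a,c')\,v(c',a')>0$.

An idempotent type is *expanding* if it has an entry $(c,c')$ greater than $1$ with $c\sim c'$. Using every second factor, a product of $n$ words of such a type has an entry of at least $\gamma^{\lfloor(n-1)/2\rfloor}$. So within $w$, such products have $n\le C(W+1)$.

**Claim 2.** *Let $e$ be a non-expanding idempotent type. There are a constant $m_0$ and monomial functions $\Phi(m,p)$ with the following property. Let $p$ be a profile vector with the zeros prescribed by $e$ and all other components at least $1$. Consider a product of $m\ge m_0$ words of type $e$. If all factors have profile $\le p$, the product has profile $\le C\Phi(m,p)$. If all have profile $\ge p$, it has profile $\ge\Phi(m,p)/C$.*

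A run starting in a class $K$ has at most one node in $K$ at each boundary between factors, and this node has weight $1$. Otherwise, $e$ would be expanding.

Fix $b$, and let $p^j$ be the $j$-th power of the matrix $p(\cdot,\cdot)$ over $(\max,\times)$. We define $\Phi(a)$ by induction on the rank. If $a$ is in no class, let $\Phi(a)=\max_{a\to d}p(a,d)\Phi(d)$. If $a$ is in a class $K$, let $\Phi(a)$ be the maximum of
$$p^j(c,b)\quad(0\le j\le k'),\qquad p(c,d)\,\Phi(d),\qquad m\,p(c,c',d)\,\Phi(d),$$
over all $c,c'\in K$ and $d\notin K$ with $c\to d$.

*Upper bound.* By induction on the rank, a product $V$ of $n$ factors with $\mathrm{rank}(a)<n\le m$ satisfies $V(a,b)\le C\Phi(a)$. If $a$ is in no class, apply (1) to the first factor. If $a\in K$, follow the unique path that stays in $K$.

- The part of the run below this path's node $k'$ factors before the end (or the whole run if $n<k'$) contributes at most $C\max_{c,j}p^j(c,b)$.
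- In each earlier factor where the path continues from $c$ to $c'$, it emits $d$-nodes of total weight at most $p(c,c',d)$.
- In the at most one earlier factor where the path ends, it emits $d$-nodes of total weight at most $p(c,d)$.

The induction hypothesis applies to all emitted nodes.

*Lower bound.* Again we use induction on the rank, taking $m_0$ large. Halving $m$ changes $\Phi$ only by a constant factor. If $a$ is in no class, use the first factor and the induction hypothesis. If $a\in K$, realize $p^j(c,b)$ in the last $j$ factors, and $p(c,d)$ in the second factor. For the third term, use every second factor of the first half to emit $d$-nodes of weight at least $p(c,c',d)$. The factors in between lead back to $c$. The induction hypothesis applies to each emitted node.

*Triples.* Suppose that the entry $(a,a')$ of $e$ is $1$, and $b\ne a'$. The required function for $(a,a',b)$ is the maximum of the following terms:

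- $p(c,c',d)\Phi(d)$, multiplied by $m$ if $c\sim c'$, where $c=a$ or $a\to c$, and $c'\to a'$;
- $p(c,c',d)\,p^j(d,b)$ for $0\le j<k'$, where $a\to c$, and $c'\to a'$ if $j>0$, and $c'=a'$ if $j=0$.

For the upper bound, group the $b$-leaves by the factor in which they branch off the path to the $a'$-leaf. The last $k'$ factors give the second kind of term, and the others give the first. The path has at most $k'$ steps with $c\not\sim c'$. For the lower bound, realize the first kind in the first or second factor, or in every second factor of the first half if $c\sim c'$. Realize the second kind in the last $j+1$ factors. This proves Claim 2. We choose one power of two $m_0$ that works for all types.

**Claim 3.** *Let $v$ be a factor of $w$ with $s\ge1$ marks and a factorization tree of height at most $H$. There are a family of words $v[m_1,\dots,m_h]$ with $h\le H$, monomial functions $\Psi$, and powers of two $m_i^\circ\ge m_0$ such that the following holds, with $C$ depending on $H$.*

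- *For all $m_i\ge m_0$, the word $v[m]$ has the type of $v$, profile $\le C\Psi(m)$, and between $\prod m_i$ and $C\prod m_i$ marks.*
- *The word $v$ has profile $\ge\Psi(m^\circ)/C$, and $\prod m_i^\circ\le s\le C(W+\log s+2)^C\prod m_i^\circ$.*

*The pairs $(v[\cdot],\Psi)$ come from a computable finite set depending only on $H$.*

Fix a representative word for each type. Let $\mathbf 1_e$ be the profile vector with the zeros of type $e$ and ones elsewhere. Every word of type $e$ has profile $\ge\mathbf 1_e$, and the representative has profile $\le C\mathbf 1_e$.

We use induction on $H$. A letter is its own family, with $h=0$. At a binary node, apply the induction hypothesis to the child with more marks. Replace the other child by its representative, and use Claim 1.

At an idempotent node of type $e$, apply the induction hypothesis to all children with marks. Group them by $(v[\cdot],\Psi,m^\circ)$. There are at most $C(\log s+2)^H$ groups. So some group of $n$ children satisfies $s\le C(W+\log s+2)^C\,n\prod m_i^\circ$.

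If $n<4m_0$ or $e$ is expanding, then $n\le C(W+1)$. Keep one child of the group, replace its prefix and suffix by representatives, and use Claim 1.

Otherwise, let $m^\circ_{h+1}$ be the largest power of two that is at most $n/2$. Selecting every second member of the group gives
$$v=z_0\,(v_1z_1)\cdots(v_{m^\circ_{h+1}}z_{m^\circ_{h+1}}).$$
Here, the $v_i$ belong to the group, the $z_i$ have type $e$ for $i\geq 1$, and $z_0$ is empty or has type $e$. Take the family $\bar z_0\,(v_1[m]\,\bar z)^{m_{h+1}}$, where $\bar z$ represents $e$, and $\bar z_0$ is empty if $z_0$ is empty and is $\bar z$ otherwise. Claims 1 and 2 give the lower bound for $v$ and the upper bound for the family with the same monomial functions. This proves Claim 3.

Apply Claim 3 to $w$, using Simon's theorem. Let $P_x$ be the caterpillar of $w[m]$ for $m_i=\max(m_0,\lceil2^{x_i}\rceil)$, and let $x_i^\circ=\log m_i^\circ$. As $w[m]$ has the type of $w$, its annotation is correct and $P_x$ has the support of $P$. Taking logarithms of the monomial functions gives the $g_{ab}$. ∎

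### A.5 Proof of Theorem 12

**Induced masks.** Let $u=z_1\cdots z_p$. The mask $Z_i$ *induced* by $Z$ consists of the pairs used in $z_i$ by a path through the supports from $a$ to $b$, for some $(a,b)\in Z$. By (1), we have $W_{Z_i}(z_i)\le W_Z(u)$. Moreover, a product of $(\lambda,E_i)$-copies of the $z_i$ on $Z_i$ is a $(\lambda,\sum E_i+p\log k)$-copy of $u$ on $Z$.

**Idempotent products.** Fix an idempotent support $e$ and a mask $Z$. A class $K$ is *relevant* if $a\to c\to b$ for some $c\in K$ and $(a,b)\in Z$. Let $Z^\circ$ be the union of the sets $K\times K$ over all relevant $K$. For a pattern $v$ with the sorts of $e$ and support contained in $e$, put
$$h_K(v)=\log^+\max_{a\in K}F_v(\mathbf 1_K)_a,\qquad h(v)=\sum_{K\text{ relevant}}h_K(v).$$
A path from $K$ to $K$ stays in $K$. Therefore,
$$h_K(vv')\le h_K(v)+h_K(v'),\qquad W_{K\times K}(v)\le h_K(v)\le W_{K\times K}(v)+\log k.\tag{4}$$
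If $x,v,z$ have support $e$, then $F_z(\mathbf 1_b)\ge\mathbf 1_K$ for $b\in K$, and $x$ connects any two registers of $K$. Hence,
$$\log\,(xvz)(a,b)\ge h_K(v)\qquad\text{for }a,b\in K.\tag{5}$$
Now let $u=u_1\cdots u_s$, where all factors have support $e$. Applying the same argument to every second factor, separately for both parities, gives
$$\sum_{1<i<s}h(u_i)\le2k\,W_Z(u).\tag{6}$$
Finally, let $v_1,\dots,v_J$ have supports contained in $e$ and entries of at most $A$, where $A\geq 1$. If all classes on paths from $c$ to $d$ are relevant, then
$$\log^+(v_1\cdots v_J)(c,d)\le\sum_jh(v_j)+k\log(1+JkA).\tag{7}$$
To see this, divide each vector $F_{v_j\cdots v_J}(\mathbf 1_d)$ by $2^{h(v_j)+\dots+h(v_J)}$. Let $Y_r$ be the largest resulting value, over all $j$, at a register of rank at most $r$ that equals $c$ or is reachable from $c$. On a class of rank $r$, each factor raises the maximum by at most $kAY_{r-1}$. Outside classes, only registers of lower rank contribute. So $Y_r\le1+JkAY_{r-1}$ with $Y_{-1}=0$, and (7) follows.

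**The induction.** Apply Simon's theorem to the supports. By induction on the height, we show that for every $\varepsilon$, a suitable $C$ can be computed.

There are finitely many reduced letters with at most $B$ slots, and each serves as its own copy. For a caterpillar, take $P_{\lambda x^\circ}$ from Lemma 11, and use $C\log(S+2)\le\varepsilon S+C'$ for $S=\|P\|_Z$. Products of boundedly many factors, and in particular binary nodes, are handled with induced masks and a smaller $\varepsilon$.

It remains to treat $u=u_1\cdots u_s$, where all factors have the idempotent support $e$. Let $S=\|u\|_Z$ and $|v|=\beta(v)+h(v)$. Choose a large integer $n\ge3$. Below, $\mathcal O$ hides only constants depending on $k$.

By (6), we have $\sum_{1<i<s}|u_i|\le2kS$. Cut the inner factors into *blocks* of $n$ consecutive factors, leaving at most $n$ factors of $u$ at either end. For a block $v$, let $\partial(v)$ be the sum of $|\cdot|$ over its first and last factor. Averaging over the $n$ offsets, we can ensure $\sum_v\partial(v)\le4kS/n$. By (4) and (5),
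$$h_K(v)\le\log v(c,d)+\partial(v)\qquad\text{for relevant }K\text{ and }c,d\in K.\tag{8}$$

The two ends of $u$ and the blocks with $|v|>S/n$ are called *plain segments*. Greedily group the remaining consecutive blocks into *bundles* $z$ with $|z|:=\sum_{v\in z}|v|\le2S/n$. This gives $\mathcal O(n)$ segments in total.

A plain segment has at most $n$ factors. So by the induction hypothesis, it has a $(\lambda,\lambda S/n^2+C(1+\lambda))$-copy on its induced mask.

*Shrinking a block.* For a sufficiently large constant $H$ and a block $v$, let $\mu=\max(1,|v|/H)$. If $\mu=1$, take $v$ itself. Otherwise, take a $1/\mu$-copy of $v$ on $Z^\circ$, using the induction hypothesis with precision $1/(2n)$. Its error is at most $H/(2n)+2C$, and we choose $H$ such that this is at most $H/n-\log k$. Reducing the result by Lemma 9 gives a pattern $\bar v$ with
$$\Big|\beta(\bar v)-\frac{\beta(v)}\mu\Big|\le\frac{|v|}{\mu n},\qquad h_K(\bar v)\le\frac{h_K(v)}\mu+\frac{|v|}{\mu n}\quad\text{for relevant }K.$$
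As $\beta(\bar v)\le2H$, *all* entries of $\bar v$ are bounded by a computable constant $A$, including those outside $Z^\circ$.

*Scaling a bundle.* Associate the vector $(\beta(v),(h_K(v))_{K\text{ relevant}})$ with each block $v$ of a bundle $z$. By Carathéodory's theorem for cones, the sum of these vectors is a non-negative combination of the vectors of at most $k+1$ blocks $v_i$, with coefficients $\nu_i$. Let $\mu_i$ be the number $\mu$ for $v_i$, and put
$$z'=\prod_i\bar v_i^{\,\lceil\lambda\nu_i\mu_i\rceil}.$$
Then $|\beta(z')-\lambda\beta(z)|\le\lambda|z|/n+C$. For each relevant $K$, the sum of $h_K$ over the factors of $z'$ is at most $\lambda\sum_{v\in z}h_K(v)+\lambda|z|/n+C$. So for $c,d\in K$, (4) and (8) give
$$\log z'(c,d)\le\lambda\log z(c,d)+\lambda\sum_{v\in z}\partial(v)+\lambda|z|/n+C.\tag{9}$$
Since $\mu_i\le|v_i|$, the pattern $z'$ has at most $\lambda|z|+k+1$ factors. So by (7), every pair $(c,d)$ of the induced mask satisfies
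$$\log^+z'(c,d)\le\mathcal O(\lambda|z|)+C\le\mathcal O(\lambda S/n)+C.\tag{10}$$

Let $u'$ be the product of the new segments. Then $|\beta(u')-\lambda\beta(u)|\le\mathcal O(\lambda S/n)+C(1+\lambda)$. For $(a,b)\in Z$, (1) bounds $u'(a,b)$, up to a constant factor, by the product of the entries along one path through the segments.

At most $k$ steps $c\to d$ of this path have $c\not\sim d$. If such a step crosses a bundle, use (10). For the other bundles, use (9), and for plain segments, use the bound on their copies. Comparing with the same path in $u$ gives
$$\log u'(a,b)\le\lambda\log u(a,b)+\mathcal O(\lambda S/n)+C(1+\lambda).$$
Choosing $n$ large in terms of $k$ and $\varepsilon$ completes the proof. ∎

### A.6 Proof of Theorem 13

Assume that $(u,Z)$ is not free. Then no factor of $u$ is free for its induced mask. Otherwise, we could replace that factor and keep the rest of $u$ fixed.

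We use induction on the height of a factorization tree. The bound on this height depends only on the semigroup of supports, and not on $B$.

Letters with at most $B$ slots have length $1$. For another letter $P$, apply Lemma 11. If some $x_i$ occurred in no $g_{ab}$, then letting $x_i\to\infty$ would show that $(P,Z)$ is free. So $x_i^\circ\le W_Z(P)+C$ for all $i$. Thus
$$\beta(P)\le C(W_Z(P)+1)+C\log(\|P\|_Z+2),$$
which implies $\beta(P)\le D_0(W_Z(P)+1)$ for a computable $D_0$.

At a binary node, the constant at most doubles. Now let $u=u_1\cdots u_s$ be an idempotent node, and let $D'$ be the constant for its children. The first and last child have length at most $D'(W_Z(u)+1)$.

For a pattern $v$ with the sorts of $e$ and support contained in $e$, (7) gives $W_Z(v^J)\le Jh(v)+\mathcal O_v(\log J)$, while $\beta(v^J)=J\beta(v)$. So $(u,Z)$ would be free if some $u_i$ had $h(u_i)=0$. By (4), it would also be free if some $(u_i,Z^\circ)$ were free.

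Hence, $h(u_i)\ge\log\gamma$, and the induction hypothesis gives
$$\mathrm{len}(u_i)\le D'(W_{Z^\circ}(u_i)+1)\le D'(1+1/\log\gamma)\,h(u_i).$$
Summing over the inner children with (6) proves the claim. ∎

### A.7 Proof of Theorem 4

By Lemma 7, it suffices to consider $T$. Let $G(n)$ be the largest $g\in\{0,\dots,n\}$ with $T(2^{n-g})\ge2^g$, and let $G(n)=0$ if there is none.

The function $G$ is computable. Indeed, we may identify all register values above $2^{n-g}$ and all costs above $2^g$. This leaves an emptiness problem for a finite tree automaton.

**Convergence.** Fix a rational $0<\varepsilon\le1$. Let $t$ be a tree of a start sort with $r=\log\mathrm{cost}(t)$ large, $w=\log\mathrm{weight}(t)$, and $S=r+w$. With $\eta=\varepsilon$, (2) yields $u$ and $Z$ with
$$\beta(u)\ge r-\varepsilon S-\log B,\qquad W_Z(u)\le w+\varepsilon S,\qquad\|u\|_Z\le2S.$$
By Thm. 12 and (3), for every $\lambda>0$ there is a tree $t'$ of a start sort with
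$$\log\mathrm{cost}(t')\ge\lambda r-E,\qquad\log\mathrm{weight}(t')\le\lambda w+E,$$
where $E=3\varepsilon\lambda S+C(1+\lambda)$.

We claim that for all $n,n'$ above a computable threshold,
$$G(n')/n'\ge G(n)/n-5\varepsilon.$$
This is trivial if $G(n)<\varepsilon n$. Otherwise, let $t$ witness $G(n)$. Then $S\ge r\ge\varepsilon n$ and $r/S\ge G(n)/n$. For $\lambda=n'/S$, we have $E\le4\varepsilon n'$. So $t'$ shows $G(n')\ge\lfloor\lambda r-4\varepsilon n'\rfloor$, which proves the claim.

By symmetry in $n$ and $n'$, the sequence $G(n)/n$ converges to some $\kappa\in[0,1]$ at a computable rate. We have $T(2^{n-G(n)})\ge2^{G(n)}$ if $G(n)>0$, and $T(2^{n-G(n)-1})<2^{G(n)+1}$ if $G(n)<n$. As $T$ is monotonic, $\alpha$ exists and equals $\kappa/(1-\kappa)$, where $\kappa=1$ means $\alpha=\infty$.

**Decision.** Take $D$ from Thm. 13, $\eta=1/(2D)$, and the corresponding $B$. Consider the pairs $(u,Z)$ that (2) yields for trees $t$ of a start sort with cost at least $B$.

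If one of these pairs is free, then (3) gives trees with arbitrarily large $\log\mathrm{cost}/(\log\mathrm{weight}+1)$. So $\alpha=\infty$.

Otherwise, let $w=\log\mathrm{weight}(t)$. Since $q\le\mathrm{len}(u)$, Thm. 13 and (2) give
$$\mathrm{len}(u)\le D\,(2w+\eta\,\mathrm{len}(u)+1),$$
and so $\mathrm{len}(u)\le2D(2w+1)$. Moreover, $\beta(u)\le\mathrm{len}(u)\log B$. By (2) again, $\alpha\le\alpha_0:=8D\log B$.

Thus, either $\kappa=1$ or $\kappa\le\alpha_0/(1+\alpha_0)$. A sufficiently precise approximation of $\kappa$ decides which case holds. In the second case, approximations of $\kappa$ yield approximations of $\alpha$. ∎

### A.8 Proof of Theorem 5 and the Exponent of box

By [9], the following problem is undecidable. Given a finite set $\Gamma$ of square matrices over $\{-\infty,-1,0,1\}$, does every non-empty max-plus product of matrices from $\Gamma$ have an entry $\ge0$?

For each $M\in\Gamma$, take a transition with two recursive calls. Its guard requires $x_a\ge1$ for all $a$, and $x_a\ge2^{M_{ab}+1}y^i_b$ for $i=1,2$ and all finite $M_{ab}$.

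If the answer is yes, then $l+1$ nested transitions force $N\ge2^l$. So $\mathrm{rc}(N)\in\mathcal O(N)$. Otherwise, all entries of some product of $l$ matrices are at most $-1$. The complete binary tree of depth $jl$ that repeats this product can then be evaluated with $N\in\mathcal O(2^{j(l-1)})$. So $\alpha>1$. ∎

For $\mathsf{box}$ from Ex. 1, let $p=\log_3(27/4)$. Kane and Tao [12] prove that for $a,b,c\in[0,1]$,
$$(ab(1-c))^{1/p}+(bc(1-a))^{1/p}+(ca(1-b))^{1/p}\le1.$$
With $z_i=x_i+1$, the atoms become $z_i\ge z^i_i+z^j_i$. Apply the inequality to the three numbers $1-z^i_i/z_i$. By induction, a tree of calls has at most $(z_1z_2z_3)^{1/p}$ leaves. So $\alpha\le3/p$.

Conversely, start with $z_i=3(27/4)^n$. Give one third of $z_i$ to the $i$-th call and two thirds to each other call. Expand only along paths that use each of the three calls at most $n$ times. All $z_i$ stay at least $1$, and there are at least $(3n)!/(n!)^3=27^{n-o(n)}$ calls. By App. A.1, passing to integers costs only a constant factor in $N$. Hence, $\alpha=3/p=\log27/\log(27/4)$. ∎
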